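\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ov}{\overline}

\begin{document}

\title{A short convergence proof for the penalized approximation of doubly
reflected BSDEs with jumps and RCLL obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}
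\maketitle

\begin{abstract}
Dumitrescu and Labart proved that an explicit scheme, which combines
penalization with two random walks, converges to the solution of a doubly
reflected backward stochastic differential equation with jumps and right
continuous, left limited (RCLL) obstacles. We give a short proof of their
theorem. It consists of two energy estimates, one for each approximation
parameter. It needs no comparison theorem, monotonic limit theorem, Dynkin
game or convergence of filtrations. As a result, the monotonicity assumption
on the driver in the jump variable can be dropped. An example shows that the
exponent $r<2$ in the theorem cannot be replaced by $2$.
\end{abstract}

\noindent{\bf Key words:} Doubly reflected BSDEs, BSDEs with jumps,
penalization, random walk approximation, approximate Laplacians.

\medskip
\noindent{\bf MSC 2010 classifications:} 60H10, 60H35, 60J75.

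\section{Introduction}

This paper deals with the approximation of a doubly reflected backward
stochastic differential equation (DBBSDE) driven by a Brownian motion $W$ and
an independent compensated Poisson process $\tilde N$. Given two RCLL obstacles
$\xi\le\zeta$ and a Lipschitz driver $g$, the equation reads
\begin{equation}\label{eqintro}
\left\{\begin{array}{l}
Y_t=\xi_T+\int_t^T g(s,Y_s,Z_s,U_s)ds+\alpha_T-\alpha_t
-\int_t^TZ_sdW_s-\int_t^TU_sd\tilde N_s,\qquad \alpha=A-K,\\[3pt]
\xi_t\le Y_t\le\zeta_t,\qquad
\int_0^T(Y_{t^-}-\xi_{t^-})dA_t=\int_0^T(\zeta_{t^-}-Y_{t^-})dK_t=0,
\end{array}\right.
\end{equation}
where $A$ and $K$ are predictable and nondecreasing. No Markov structure is
assumed. The obstacles may touch and may jump at predictable times, so $A$ and
$K$ need not be continuous.

Nonlinear BSDEs go back to Pardoux and Peng \cite{PP90} and, with jumps, to Tang
and Li \cite{TL94}. Reflection on one continuous obstacle is due to El Karoui et
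al.\ \cite{EKPPQ97}, and on two to Cvitani\'c and Karatzas \cite{CK96}. The
well-posedness of \eqref{eqintro} under Mokobodzki's condition can be found in
\cite{DQS}. For discontinuous obstacles, the usual analysis of penalization
produces monotone sequences by a comparison theorem, and then applies a version
of Peng's monotonic limit theorem \cite{P99}. See Lepeltier and Xu \cite{LX07},
Essaky \cite{Ess08} and, for less regular obstacles in a Brownian filtration,
Klimsiak, Rzymowski and S{\l}omi\'nski \cite{KRS}.

Random walk approximations of BSDEs without reflection were studied by Briand,
Delyon and M\'emin \cite{BDM01}, by means of Picard iterations and convergence
of filtrations. Extensions to jumps are given in \cite{LMT}, \cite{MPS} and
\cite{PPS}. For \eqref{eqintro}, Dumitrescu and Labart \cite{DL} introduced an
explicit scheme with $n$ time steps and penalization parameter $p$, and proved
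that it converges when $n\to\infty$ and then $p\to\infty$. For the limit in $n$,
they pass through an implicit scheme and apply \cite{LMT}. For the limit in $p$,
they use a penalization with two parameters, comparison theorems, a generalized
monotonic limit theorem, Dynkin games and Snell envelopes. Their later work
\cite{DL2} relies on this result.

Our purpose is to prove the whole of \cite[Theorem 4.1]{DL} by a direct
argument. Each of the two limits is handled by one energy estimate against an
explicit process.
\begin{itemize}
\item For the limit in $n$, we project the drift and the integrands of the
penalized solution $Y^p$ on the tree and sum them forward in time. The resulting
process solves the scheme up to a small residual, and Bessel's inequality shows
that the scheme is stable.
\item For the limit in $p$, we estimate $Y^p-Y+R^p$ instead of $Y^p-Y$, where
\[
R^p_t=\E\Big[\int_t^Te^{-p(s-t)}d\alpha_s\,\Big|\,\mF_t\Big].
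\]
This corrector replaces $d\alpha_t$ by $pR^p_tdt$. Since it uses the same rate
$p$ as the penalty, the two terms combine in an elementary inequality. What
remains tends to the two integrals in the second line of \eqref{eqintro}, which
vanish.
\end{itemize}
Apart from standard stochastic calculus, we only use martingale representation
and the existence of solutions to the equations under study. As in \cite{DL},
the limit in $p$ is treated for a general Poisson random measure. We take the
solution of \eqref{eqintro} as given, so we do not recover the second existence
proof which \cite{DL} obtains as a by-product.

Several ingredients are borrowed. Exponential smoothing at the rate of the
penalty is applied in \cite[Section 6]{EKPPQ97} to the obstacle, together with
the comparison theorem. Here it is applied to the solution, in the manner of the
time regularization of Landes \cite{Lan81} for parabolic equations. The
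processes $p\int_0^\cdot R^p_sds$ are an exponential form of Meyer's approximate
Laplacians \cite{Mey66}. The observation that $L^2$ convergence of the
integrands is lost only on a small set of times is due to Peng \cite{P99}.
Finally, deducing convergence from consistency and stability is classical in
numerical analysis, and discrete stability estimates for BSDEs with jumps appear
for instance in \cite{MPS}.

Section 2 fixes the notation and the assumptions, and Section 3 describes the
scheme. The theorem is stated and proved in Section 4. Section 5 shows that it is
sharp. The Appendix lists the classical facts that we use.

\section{Notations and assumptions}

\subsection{General framework}\label{sect:general}

\subsubsection{Notation}

The probability space $(\Omega,\mF,P)$ carries a real Brownian motion $W$ and an
independent Poisson random measure $N(dt,de)$ with compensator $\nu(de)dt$, where
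$\nu$ is $\sigma$-finite on $\R^*$. We write $\tilde N$ for the compensated
measure, $\F=(\mF_t)_{t\le T}$ for the completed natural filtration and
$\E_t:=\E[\,\cdot\,|\mF_t]$. Integrals $\int_a^b$ are taken over $]a,b]$. We use
the following spaces.
\begin{itemize}
\item $L^2:=L^2(\Omega,\mF,P)$, and $L^2_\nu:=L^2(\R^*,\nu)$ with norm
$\|\cdot\|_\nu$.
\item $\LL^r:=L^r([0,T]\times\Omega,dt\otimes P)$. Its elements need not be
adapted. The norm of $\LL^2$ is $\|\cdot\|$.
\item $\HH^2$ is the closed subspace of predictable processes in $\LL^2$, and
$\HH^2_\nu$ is its analogue for $L^2_\nu$-valued processes.
\item $\mS^2$ consists of the adapted RCLL processes $X$ with
$\sup_t|X_t|\in L^2$. Since $X_t=X_{t^-}$ $dt\otimes P$-a.e., such a process
defines an element of $\HH^2$.
\item $\mA^2$ consists of the predictable nondecreasing processes in $\mS^2$
which start from $0$.
\end{itemize}

\subsubsection{Definitions and assumptions}

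\begin{definition}[Lipschitz driver]
A Lipschitz driver is a map $g:\Omega\times[0,T]\times\R^2\times L^2_\nu\to\R$,
measurable for the product of the predictable and Borel $\sigma$-algebras, such
that $g(\cdot,0,0,0)$ is bounded and, a.s., for all values of the arguments,
\[
|g(t,y,z,u)-g(t',y',z',u')|\le\Lambda(|t-t'|)+C_g(|y-y'|+|z-z'|+\|u-u'\|_\nu).
\]
Here $C_g$ is a constant and $\Lambda$ is continuous and nondecreasing, with
$\Lambda(0)=0$.
\end{definition}

\begin{assumption}\label{hyp:data}
The driver $g$ is Lipschitz. The obstacles $\xi,\zeta\in\mS^2$ satisfy
$\xi\le\zeta$, $\xi_T=\zeta_T$ and Mokobodzki's condition: for some nonnegative
supermartingales $H,H'\in\mS^2$,
$\xi_t\ind_{t<T}\le H_t-H'_t\le\zeta_t\ind_{t<T}$ on $[0,T]$.
\end{assumption}

This is \cite[Assumption 2.4]{DL} without the one-sided condition on
$u\mapsto g(t,y,z,u)$ (\cite[Assumption 2.2]{DL}), which is needed there for the
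comparison theorem.

\begin{definition}
A solution of the DBBSDE is a quadruple $(Y,Z,U,\alpha)$, with
$(Y,Z,U)\in\mS^2\times\HH^2\times\HH^2_\nu$ and $\alpha=A-K$ for some
$A,K\in\mA^2$, such that a.s., for all $t\in[0,T]$,
\begin{equation}\label{eq:DB}
\left\{\begin{array}{ll}
(i)&Y_t=\xi_T+\int_t^Tg(s,Y_s,Z_s,U_s)ds+\alpha_T-\alpha_t-\int_t^TZ_sdW_s
-\int_t^T\int_{\R^*}U_s(e)\tilde N(ds,de),\\[3pt]
(ii)&\xi_t\le Y_t\le\zeta_t,\\[3pt]
(iii)&\int_0^T(Y_{s^-}-\xi_{s^-})dA_s=\int_0^T(\zeta_{s^-}-Y_{s^-})dK_s=0.
\end{array}\right.
\end{equation}
\end{definition}

\begin{theorem}[{\cite[Theorem 4.1]{DQS}}]\label{thm:exist}
Under Assumption \ref{hyp:data}, \eqref{eq:DB} has exactly one solution
$(Y,Z,U,\alpha)$.
\end{theorem}

This result says nothing about approximation. It serves only to define the limit
in Theorem \ref{main_thm}, as it does in \cite{DL}. We use no property of the
solution beyond its definition.

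For an integer $p\ge1$, let $(Y^p,Z^p,U^p)\in\mS^2\times\HH^2\times\HH^2_\nu$ be
the solution (see Theorem \ref{thm:TL}) of the penalized BSDE
\begin{equation}\label{eq:pen}
Y^p_t=\xi_T+\int_t^T\big(g(s,Y^p_s,Z^p_s,U^p_s)+\beta^p_s\big)ds
-\int_t^TZ^p_sdW_s-\int_t^T\!\!\int_{\R^*}U^p_s(e)\tilde N(ds,de),
\end{equation}
where $\beta^p_s:=p(Y^p_s-\xi_s)^--p(\zeta_s-Y^p_s)^-$. We set
$\alpha^p_t:=\int_0^t\beta^p_sds$.

\begin{definition}[$J_1$ convergence]
A sequence of time changes is a sequence $(\psi^n)$ of random increasing
bijections of $[0,T]$ such that $\sup_t|\psi^n(t)-t|\to0$ in probability. RCLL
processes $X^n$ converge to $X$ in probability for the $J_1$ topology if
$\sup_t|X^n_{\psi^n(t)}-X_t|\to0$ in probability for some sequence of time
changes.
\end{definition}

In that case $X^n_t\to X_t$ in probability for $t=T$ and for every $t$ with
$P(X_t\ne X_{t^-})=0$. This leaves out at most countably many $t$.

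\subsection{Framework for the numerical scheme}\label{sect:poisson}

For the scheme, $\nu$ is a mass $\lambda>0$ at the point $1$. Thus $N$ is a
Poisson process, $\tilde N_t=N_t-\lambda t$, the space $L^2_\nu$ is identified
with $\R$, and \eqref{eq:DB} becomes \eqref{eqintro}. This is the setting of
Sections 3 to 5, except for Section \ref{sect:p}, where $\nu$ is arbitrary.

\section{Numerical scheme}

\subsection{Discrete time approximation}

Let $\delta:=T/n$, $t_j:=j\delta$ and
$\kappa_n:=e^{-\lambda\delta}$.\footnote{This is the value used in \cite{DL2}.
The formula $e^{-\lambda/n}$ printed in \cite{DL} corresponds to $T=1$.} Let
$e^n_1,\dots,e^n_n,\eta^n_1,\dots,\eta^n_n$ be independent random variables on
$\Omega$ with
\[
P(e^n_j=\pm1)=\tfrac12,\qquad P(\eta^n_j=\kappa_n-1)=\kappa_n,\qquad
P(\eta^n_j=\kappa_n)=1-\kappa_n.
\]
The variable $\eta^n_j$ is centered with variance $\lambda_n\delta$, where
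$\lambda_n:=\kappa_n(1-\kappa_n)/\delta\to\lambda$. We set
\[
W^n_t:=\sqrt\delta\sum_{j=1}^{[t/\delta]}e^n_j,\qquad
\tilde N^n_t:=\sum_{j=1}^{[t/\delta]}\eta^n_j,\qquad
\mF^n_j:=\sigma(e^n_i,\eta^n_i:i\le j),\qquad \E^n_j:=\E[\,\cdot\,|\mF^n_j].
\]
To compare the scheme with the solution on the same space, the walks have to be
coupled with the noise. As in \cite[Section 3.1]{DL}, they are realized
throughout in such a way that
\begin{equation}\label{eq:coupling}
(W^n,\tilde N^n)\to(W,\tilde N)\quad\text{in probability for the $J_1$ topology.}
\end{equation}
For instance, one may obtain $W^n$ by Skorokhod embedding in $W$ (run on $\R_+$),
and take $\eta^n_j=\ind_{N_{t_j}>N_{t_{j-1}}}-(1-\kappa_n)$. By
\eqref{eq:coupling}, the walks converge in probability at each fixed time. Their
second moments converge too, so
\begin{equation}\label{eq:walks}
W^n_t\to W_t\quad\text{and}\quad\tilde N^n_t\to\tilde N_t\quad\text{in }L^2,
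\qquad t\in[0,T].
\end{equation}

\subsection{Explicit penalized scheme}

The obstacles are replaced by random variables $\xi^n_j,\zeta^n_j$, $0\le j\le n$.
We write $\ov\xi^n_t:=\xi^n_{[t/\delta]}$ and $\ov\zeta^n_t:=\zeta^n_{[t/\delta]}$.
The next assumption is contained in \cite[Assumption 3.3]{DL}.

\begin{assumption}\label{hyp:obst}
For some $r_0>2$, $\sup_n\max_j\E(|\xi^n_j|^{r_0}+|\zeta^n_j|^{r_0})<\infty$.
Moreover, $\ov\xi^n\to\xi$ and $\ov\zeta^n\to\zeta$ in probability for the $J_1$
topology.
\end{assumption}

The obstacles then converge in probability at $T$ and at almost every $t$. By
uniform integrability,
\begin{equation}\label{eq:obst}
\ov\xi^n\to\xi\quad\text{and}\quad\ov\zeta^n\to\zeta\quad\text{in }\LL^2,\qquad
\xi^n_n\to\xi_T\quad\text{in }L^2.
\end{equation}
The $J_1$ topology enters the proof only through \eqref{eq:walks} and
\eqref{eq:obst}.

The scheme of \cite{DL} starts from $\ov y_n:=\xi^n_n$ and computes, for
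$j=n-1,\dots,0$,
\begin{equation}\label{eq:scheme}
\left\{\begin{array}{l}
\ov z_j=\dfrac1{\sqrt\delta}\,\E^n_j[\ov y_{j+1}e^n_{j+1}],\qquad
\ov u_j=\dfrac1{\lambda_n\delta}\,\E^n_j[\ov y_{j+1}\eta^n_{j+1}],\\[10pt]
\ov c_j=\E^n_j[\ov y_{j+1}]+\delta\,g(t_j,\E^n_j[\ov y_{j+1}],\ov z_j,\ov u_j),\\[6pt]
\ov a_j=\dfrac{p\delta}{1+p\delta}(\ov c_j-\xi^n_j)^-,\qquad
\ov k_j=\dfrac{p\delta}{1+p\delta}(\zeta^n_j-\ov c_j)^-,\\[10pt]
\ov y_j=\ov c_j+\ov a_j-\ov k_j.
\end{array}\right.
\end{equation}
All these variables are in $L^2$, by backward induction. With the convention
$\ov z_n=\ov u_n=\ov a_n=\ov k_n=0$, we put
\[
(\ov Y^{p,n}_t,\ov Z^{p,n}_t,\ov U^{p,n}_t)
:=(\ov y_{[t/\delta]},\ov z_{[t/\delta]},\ov u_{[t/\delta]}),\qquad
\ov\alpha^{p,n}_t:=\sum_{j=0}^{[t/\delta]}(\ov a_j-\ov k_j).
\]

\begin{remark}
When $g$ is random, $\ov y_j$ need not be $\mF^n_j$-measurable. The proof below
does not require this measurability, nor the inequality $\xi^n_j\le\zeta^n_j$.
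\end{remark}

\section{Convergence result}

The following statement contains \cite[Theorem 4.1]{DL}.

\begin{theorem}\label{main_thm}
Under Assumptions \ref{hyp:data} and \ref{hyp:obst}, for every $r\in[1,2[$,
\begin{equation}\label{eq:main}
\lim_{p\to\infty}\lim_{n\to\infty}\E\int_0^T\Big(|\ov Y^{p,n}_s-Y_s|^2
+|\ov Z^{p,n}_s-Z_s|^r+|\ov U^{p,n}_s-U_s|^r\Big)ds=0.
\end{equation}
With the limits taken in the same order, $\ov Z^{p,n}\to Z$ and
$\ov U^{p,n}\to U$ weakly in $\LL^2$, and
$\ov\alpha^{p,n}_{\psi^n(t)}\to\alpha_t$ weakly in $L^2$ for each $t\in[0,T]$.
Here $(\psi^n)$ is any sequence of time changes, and it may depend on $p$.
\end{theorem}

We split the error in two at the penalized solution $(Y^p,Z^p,U^p,\alpha^p)$.
Proposition \ref{prop:n} shows that the scheme converges strongly to this solution
when $n\to\infty$. Hence each inner limit in the theorem exists, and is obtained
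by substituting $(Y^p,Z^p,U^p,\alpha^p_t)$ for
$(\ov Y^{p,n},\ov Z^{p,n},\ov U^{p,n},\ov\alpha^{p,n}_{\psi^n(t)})$. The outer
limits are then given by Proposition \ref{prop:p}. It remains to prove these two
propositions, which are independent of each other.

\subsection{Convergence of the scheme to the penalized BSDE}\label{sect:n}

\begin{proposition}\label{prop:n}
Let Assumptions \ref{hyp:data} and \ref{hyp:obst} hold, and fix $p$. As
$n\to\infty$, $(\ov Y^{p,n},\ov Z^{p,n},\ov U^{p,n})\to(Y^p,Z^p,U^p)$ in $\LL^2$.
Moreover, $\ov\alpha^{p,n}_{\psi^n(t)}\to\alpha^p_t$ in $L^2$ for each $t$ and
each sequence of time changes.
\end{proposition}

\subsubsection{Intermediate result}

Let $\mE_n\subset\LL^2$ be the space of processes which, on each $[t_j,t_{j+1}[$,
are constant in time and $\mF^n_j$-measurable. Let $\Pi_n$ be the orthogonal
projection of $\LL^2$ onto $\mE_n$. Let $(M,M^n)$ stand for $(W,W^n)$ or for
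$(\tilde N,\tilde N^n)$. For $\chi\in\mE_n$, put
\[
(\chi\cdot M^n)_t:=\sum_{j<[t/\delta]}\chi_{t_j}(M^n_{t_{j+1}}-M^n_{t_j}).
\]
The terms of this sum are orthogonal, so
\begin{equation}\label{eq:iso}
\E|(\chi\cdot M^n)_t|^2\le\max(1,\lambda_n)\|\chi\|^2.
\end{equation}

\begin{lemma}\label{lem:proj}
If $\phi\in\HH^2$, then $\Pi_n\phi\to\phi$ in $\LL^2$, and
$(\Pi_n\phi\cdot M^n)_t\to\int_0^t\phi_sdM_s$ in $L^2$ for each $t$.
\end{lemma}

\begin{proof}
All the maps involved are linear in $\phi$ and bounded uniformly in $n$. It is
therefore enough to treat a total subset of $\HH^2$. We take $\phi=G\ind_{]a,b]}$,
where $G=\Phi(W_{s_1},\tilde N_{s_1},\dots,W_{s_k},\tilde N_{s_k})$, with $\Phi$
bounded and continuous and $s_1,\dots,s_k\le a<b$.

Define $G^n$ by the same formula with the walks in place of $(W,\tilde N)$. It is
$\mF^n_{[a/\delta]}$-measurable and uniformly bounded, and it tends to $G$ in
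probability. Hence $\chi^n:=G^n\ind_{[t_{[a/\delta]},\,t_{[b/\delta]}[}$ lies in
$\mE_n$ and
\[
\|\Pi_n\phi-\chi^n\|\le\|\phi-\chi^n\|\to0.
\]
This proves the first claim. By \eqref{eq:iso}, we may replace $\Pi_n\phi$ by
$\chi^n$ in the second one. Then \eqref{eq:walks} gives
$(\chi^n\cdot M^n)_t=G^n(M^n_{t\wedge b}-M^n_{t\wedge a})\to
G(M_{t\wedge b}-M_{t\wedge a})$ in $L^2$.
\end{proof}

\subsubsection{Proof of Proposition \ref{prop:n}}

For $X\in L^2$, let
\[
\mD_jX:=\Big(\E^n_j[X],\ \frac{\E^n_j[Xe^n_{j+1}]}{\sqrt\delta},\
\frac{\E^n_j[X\eta^n_{j+1}]}{\lambda_n\delta}\Big).
\]
For $t\in[t_j,t_{j+1}[$ and $v=(y,z,u)\in\R^3$, let
$f^n(t,v):=g(t_j,v)+b^n(t,v)$, where
\[
b^n(t,v):=\frac p{1+p\delta}\Big[\big(y+\delta g(t_j,v)-\xi^n_j\big)^-
-\big(\zeta^n_j-y-\delta g(t_j,v)\big)^-\Big].
\]
In this notation, \eqref{eq:scheme} reads
\begin{equation}\label{eq:scheme2}
\ov y_j=\E^n_j[\ov y_{j+1}]+\delta f^n(t_j,\mD_j\ov y_{j+1}),\qquad
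\ov a_j-\ov k_j=\delta\, b^n(t_j,\mD_j\ov y_{j+1}).
\end{equation}
The function $f^n$ is Lipschitz in $v$, uniformly in $n$. Write
$\theta:=(Y^p,Z^p,U^p)$ and $F:=g(\cdot,\theta)+\beta^p\in\HH^2$. The regularity
of $g$ and \eqref{eq:obst} show that
\begin{equation}\label{eq:cont}
v^n\to\theta\text{ in }\LL^2\quad\Longrightarrow\quad
b^n(\cdot,v^n)\to\beta^p\ \text{ and }\ f^n(\cdot,v^n)\to F\ \text{ in }\LL^2.
\end{equation}

\medskip\noindent{\bf Step 1: consistency.}
Recall that $Y^p_0$ is deterministic, and define
\[
x_j:=Y^p_0-\int_0^{t_j}(\Pi_nF)_sds+(\Pi_nZ^p\cdot W^n)_{t_j}
+(\Pi_nU^p\cdot\tilde N^n)_{t_j},\qquad X^n_t:=x_{[t/\delta]}.
\]
By Lemma \ref{lem:proj} and the forward form of \eqref{eq:pen}, $X^n_t\to Y^p_t$
in $L^2$ for each $t$. By \eqref{eq:iso}, $\E|X^n_t|^2$ is bounded in $(n,t)$, so
$X^n\to Y^p$ in $\LL^2$ as well. The definition of $x_{j+1}$ gives
\[
\mD_jx_{j+1}=v^n_{t_j},\qquad\text{where}\quad
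v^n:=(X^n-\delta\,\Pi_nF,\ \Pi_nZ^p,\ \Pi_nU^p)\to\theta\quad\text{in }\LL^2.
\]
By \eqref{eq:cont}, the step process $\rho^n:=f^n(\cdot,v^n)-\Pi_nF$ tends to $0$
in $\LL^2$. It is the residual of $(x_j)$ in the scheme:
\begin{equation}\label{eq:resid}
x_j=\E^n_j[x_{j+1}]+\delta f^n(t_j,\mD_jx_{j+1})-\delta\rho^n_{t_j}.
\end{equation}

\medskip\noindent{\bf Step 2: stability.}
Let $d_j:=\ov y_j-x_j$, $(\hat y_j,\hat z_j,\hat u_j):=\mD_jd_{j+1}$ and
$q_j:=(\hat z_j^2+\lambda_n\hat u_j^2)^{1/2}$. Conditionally on $\mF^n_j$, the
variables $1$, $e^n_{j+1}$ and $\eta^n_{j+1}/\sqrt{\lambda_n\delta}$ are
orthonormal. Bessel's inequality gives
\begin{equation}\label{eq:bessel}
\E\hat y_j^2+\delta\,\E q_j^2\le\E d_{j+1}^2.
\end{equation}
Subtracting \eqref{eq:resid} from \eqref{eq:scheme2}, we get
$|d_j|\le(1+L\delta)|\hat y_j|+\delta(Lq_j+|\rho^n_{t_j}|)$ for some $L\ge1$
independent of $n$. We square this, using
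$(a+b)^2\le(1+\epsilon)(a^2+b^2/\epsilon)$ with $\epsilon=4L^2\delta$. With
$C:=4L^2+2L$, the result is
\[
d_j^2\le e^{C\delta}\Big(\hat y_j^2+\frac\delta2q_j^2
+\frac\delta2|\rho^n_{t_j}|^2\Big).
\]
Together with \eqref{eq:bessel}, this yields
$e^{-C\delta}\E d_j^2+\frac\delta2\E q_j^2\le
\E d_{j+1}^2+\frac\delta2\E|\rho^n_{t_j}|^2$. We multiply by $e^{Ct_{j+1}}$ and
sum over $j\ge i$:
\begin{equation}\label{eq:stab}
\E d_i^2+\frac\delta2\sum_{j=i}^{n-1}\E q_j^2\le
e^{CT}\Big(\E|\xi^n_n-X^n_T|^2+\frac12\|\rho^n\|^2\Big),\qquad 0\le i\le n.
\end{equation}

\medskip\noindent{\bf Step 3: conclusion.}
Both $\xi^n_n$ and $X^n_T$ tend to $\xi_T$ in $L^2$, so the right-hand side of
\eqref{eq:stab} tends to $0$. Thus $\ov Y^{p,n}\to Y^p$ in $\LL^2$. Let $\ov v^n$
be the process equal to $\mD_j\ov y_{j+1}$ on $[t_j,t_{j+1}[$. By
\eqref{eq:bessel} and \eqref{eq:stab}, $\ov v^n-v^n\to0$, hence
$\ov v^n\to\theta$ in $\LL^2$. Its last two components are $\ov Z^{p,n}$ and
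$\ov U^{p,n}$, which proves the first assertion.

By \eqref{eq:scheme2}, $\ov\alpha^{p,n}_s$ is the integral of
$b^n(\cdot,\ov v^n)$ over $[0,s']$ for some $s'\le T$ with $|s'-s|\le\delta$.
Therefore
\[
|\ov\alpha^{p,n}_{\psi^n(t)}-\alpha^p_t|\le\int_0^T|b^n(s,\ov v^n_s)-\beta^p_s|ds
+\big(|\psi^n(t)-t|+\delta\big)^{1/2}\Big(\int_0^T|\beta^p_s|^2ds\Big)^{1/2}.
\]
Both terms tend to $0$ in $L^2$, the first by \eqref{eq:cont} and the second by
dominated convergence. \qed

\subsection{Convergence of the penalized BSDE to the DBBSDE}\label{sect:p}

We now work in the general framework of Section \ref{sect:general}.

\begin{proposition}\label{prop:p}
Under Assumption \ref{hyp:data}, for every $r\in[1,2[$,
\[
\lim_{p\to\infty}\E\int_0^T\Big(|Y^p_s-Y_s|^2+|Z^p_s-Z_s|^r
+\|U^p_s-U_s\|_\nu^r\Big)ds=0,
\]
and $(Z^p,U^p)\to(Z,U)$ weakly in $\HH^2\times\HH^2_\nu$. For each $t$,
$Y^p_t\to Y_t$ strongly and $\alpha^p_t\to\alpha_t$ weakly in $L^2$.
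\end{proposition}

\subsubsection{Intermediate result}

Let $V:=A+K$ and $V^*:=\sup_t\E_t[V_T]$, which is in $L^2$ by Doob's inequality.
For $X\in\{A,K,V,\alpha\}$, let $R^p(X)$ be the RCLL process
\[
R^p_t(X):=\E_t\int_t^Te^{-p(s-t)}dX_s
=e^{pt}\Big(\E_t\int_0^Te^{-ps}dX_s-\int_0^te^{-ps}dX_s\Big).
\]
The corrector is $R^p:=R^p(\alpha)=R^p(A)-R^p(K)$. The processes $R^p(V)$
decrease with $p$, and $|R^p|\le R^p(V)\le V^*$. By dominated convergence,
\begin{equation}\label{eq:Rto0}
R^p_t(V)\to0\ \text{ in }L^2\text{ for each }t,\qquad\|R^p(V)\|\to0,
\end{equation}
and the same holds for $R^p$. Martingale representation and integration by parts
provide $(z^p,u^p)\in\HH^2\times\HH^2_\nu$ such that
\begin{equation}\label{eq:R}
dR^p_t=pR^p_tdt-d\alpha_t+dm^p_t,\qquad R^p_T=0,\qquad
dm^p_t=z^p_tdW_t+\int_{\R^*}u^p_t(e)\tilde N(dt,de).
\end{equation}
We set $h^p:=(|z^p|^2+\|u^p\|_\nu^2)^{1/2}$.

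\begin{lemma}\label{lem:h}
For all $p$ and $t$, $\E_t\int_t^T|h^p_s|^2ds\le2\E_t[V^*V_T]$. Moreover,
$h^p\to0$ weakly in $\LL^2$, and strongly in $\LL^r$ for $r\in[1,2[$.
\end{lemma}

\begin{proof}
The process $\alpha$ is predictable and $m^p$ does not jump at predictable times,
so $[R^p]=[m^p]+[\alpha]$. Apply It\^o's formula to $|R^p|^2$ on $]a,b]$, and
discard the nonnegative terms $|R^p_a|^2$, $2p\int_a^b|R^p_s|^2ds$ and
$[\alpha]_b-[\alpha]_a$. This gives
\begin{equation}\label{eq:local}
\E_a\int_a^b|h^p_s|^2ds\le\E_a\Big[|R^p_b|^2+2\int_a^bR^p_{s^-}(V)\,dV_s\Big].
\end{equation}
The choice $b=T$ proves the first claim. In particular, $(h^p)$ is bounded in
$\HH^2$.

Let $h$ be the weak limit of a subsequence, and let
$\ell_s:=\inf_pR^p_{s^-}(V)$. The process $\ell$ is predictable, and $\ell=0$
$dt\otimes P$-a.e.\ by \eqref{eq:Rto0}. Let $B$ be a finite disjoint union of
rectangles $]a,b]\times B_0$ with $B_0\in\mF_a$. We integrate \eqref{eq:local}
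over $B_0$, add up over the rectangles and let $p\to\infty$. Weak lower
semicontinuity of the norm, \eqref{eq:Rto0} and dominated convergence give
\begin{equation}\label{eq:measures}
\E\int_0^T\ind_B\,h_s^2\,ds\le2\,\E\int_0^T\ind_B\,\ell_s\,dV_s.
\end{equation}
These sets $B$ form an algebra which generates the predictable $\sigma$-algebra
of $]0,T]\times\Omega$, and both sides of \eqref{eq:measures} are finite measures
in $B$. By the monotone class theorem, \eqref{eq:measures} holds for every
predictable $B$. Taking $B=\{\ell=0\}$, we obtain $h=0$.

Thus $h^p\to0$ weakly. Since $h^p\ge0$, testing against the constant $1$ gives
convergence in $\LL^1$. H\"older's inequality and the bound in $\LL^2$ extend it
to $\LL^r$ for $r<2$.
\end{proof}

\subsubsection{Proof of Proposition \ref{prop:p}}

Consider the corrected errors
\[
D^p:=Y^p-Y+R^p,\qquad\hat Z^p:=Z^p-Z+z^p,\qquad\hat U^p:=U^p-U+u^p,
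\]
and set $Q^p:=(|\hat Z^p|^2+\|\hat U^p\|_\nu^2)^{1/2}$ and
$\hat g^p:=g(\cdot,Y^p,Z^p,U^p)-g(\cdot,Y,Z,U)$. When \eqref{eq:DB},
\eqref{eq:pen} and \eqref{eq:R} are combined, $d\alpha$ cancels:
\begin{equation}\label{eq:D}
D^p_t=\int_t^T(\hat g^p_s+\beta^p_s-pR^p_s)ds-\int_t^T\hat Z^p_sdW_s
-\int_t^T\!\!\int_{\R^*}\hat U^p_s(e)\tilde N(ds,de).
\end{equation}
The Lipschitz property gives
\begin{equation}\label{eq:g}
|\hat g^p|\le2C_g(|D^p|+Q^p)+w^p,\qquad w^p:=2C_g(|R^p|+h^p).
\end{equation}
By \eqref{eq:Rto0} and Lemma \ref{lem:h}, $w^p\to0$ weakly in $\LL^2$.

\medskip\noindent{\bf Step 1: the penalty term.}
Let $\pi^p:=(Y^p\vee\xi)\wedge\zeta$, so that $\beta^p=p(\pi^p-Y^p)$. Then
\[
D^p=(\pi^p-Y)-\tfrac1p(\beta^p-pR^p).
\]
Also $(\pi^p-Y)\beta^p\le0$, because $\pi^p=\xi\le Y$ where $\beta^p>0$, and
$\pi^p=\zeta\ge Y$ where $\beta^p<0$. Consequently
\begin{align}
D^p(\beta^p-pR^p)&\le(\pi^p-Y)(\beta^p-pR^p)
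\le p(Y-\pi^p)\big(R^p(A)-R^p(K)\big)\notag\\
&\le p(Y-\xi)R^p(A)+p(\zeta-Y)R^p(K)=:\varepsilon^p.\label{eq:key}
\end{align}
The processes $Y-\xi$ and $\zeta-Y$ are adapted and nonnegative. Hence
$\varepsilon^p\ge0$, and the tower property and Fubini's theorem give
$\E_t\int_t^T\varepsilon^p_sds\le\E_t[\Xi^p]$, where
\[
\Xi^p:=\int_0^T\Big(\int_0^vpe^{-p(v-s)}(Y_s-\xi_s)ds\Big)dA_v
+\int_0^T\Big(\int_0^vpe^{-p(v-s)}(\zeta_s-Y_s)ds\Big)dK_v.
\]
The inner integrals lie between $0$ and $S:=\sup_s(\zeta_s-\xi_s)\in L^2$. For each
$v>0$, they converge to $Y_{v^-}-\xi_{v^-}$ and $\zeta_{v^-}-Y_{v^-}$
respectively. By dominated convergence and \eqref{eq:DB}$(iii)$,
\begin{equation}\label{eq:Xi}
0\le\Xi^p\le SV_T,\qquad\E[\Xi^p]\to0.
\end{equation}

\medskip\noindent{\bf Step 2: the energy estimate.}
Let $\gamma:=1+4C_g+8C_g^2$. By \eqref{eq:g},
\[
2D^p\hat g^p\le(\gamma-1)|D^p|^2+\tfrac12|Q^p|^2+2|D^p|w^p.
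\]
We apply It\^o's formula to $e^{\gamma t}|D^p_t|^2$ and use \eqref{eq:D} and
\eqref{eq:key}:
\begin{equation}\label{eq:energy}
|D^p_t|^2+\E_t\int_t^Te^{\gamma s}\Big(|D^p_s|^2+\frac12|Q^p_s|^2\Big)ds
\le2\,\E_t\int_t^Te^{\gamma s}|D^p_s|w^p_s\,ds+2e^{\gamma T}\E_t[\Xi^p].
\end{equation}
We use this inequality twice. First, since $2|D^p|w^p\le|D^p|^2+|w^p|^2$, it
gives
\[
|D^p_t|^2\le e^{\gamma T}\,\E_t\Big[\int_t^T|w^p_s|^2ds+2\,\Xi^p\Big]
\le e^{\gamma T}\,\E_t\Big[8C_g^2\big(T|V^*|^2+2V^*V_T\big)+2SV_T\Big]
=:\Gamma_t^2,
\]
by Lemma \ref{lem:h} and \eqref{eq:Xi}. The process $\Gamma\ge0$ belongs to
$\LL^2$ and does not depend on $p$. Second, we insert $|D^p|\le\Gamma$ in the
right-hand side of \eqref{eq:energy} and take expectations:
\begin{equation}\label{eq:strong}
\sup_t\E|D^p_t|^2+\frac12\|Q^p\|^2\le
4e^{\gamma T}\Big(\E\int_0^T\Gamma_sw^p_s\,ds+\E[\Xi^p]\Big).
\end{equation}
The right-hand side tends to $0$, by \eqref{eq:Xi} and the weak convergence of
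$w^p$.

\medskip\noindent{\bf Step 3: conclusion.}
The assertions on $Y^p-Y=D^p-R^p$ follow from \eqref{eq:strong} and
\eqref{eq:Rto0}. Next, $|Z^p-Z|$, $\|U^p-U\|_\nu$ and $|\hat g^p|$ are bounded by a
constant times
\[
|D^p|+Q^p+|R^p|+h^p.
\]
This process tends to $0$ in $\LL^r$ for $r<2$, which gives the strong
convergences. It also tends to $0$ weakly in $\LL^2$. Testing it against the
pointwise norm of a test process, we see that $Z^p-Z$, $U^p-U$ and $\hat g^p$ tend
weakly to $0$. Finally,
\[
\alpha^p_t-\alpha_t=(Y^p_0-Y_0)-(Y^p_t-Y_t)-\int_0^t\hat g^p_sds
+\int_0^t(Z^p_s-Z_s)dW_s+\int_0^t\!\!\int_{\R^*}(U^p_s-U_s)(e)\tilde N(ds,de).
\]
The three integrals are bounded linear maps into $L^2$, so they preserve weak
convergence. Hence $\alpha^p_t\to\alpha_t$ weakly in $L^2$. This proves
Proposition \ref{prop:p}, and with it Theorem \ref{main_thm}. \qed

\section{An example}

This section is not needed for the proof. It shows that \eqref{eq:main} can fail
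for $r=2$, and that the convergence to $\alpha_T$ need not be strong. The second
fact is in line with the counterexample of Dellacherie and Dol\'eans-Dade
\cite{DD71} on approximate Laplacians.

Let $W$ be defined on $\R_+$, and let $\tau$ be its hitting time of $1$. Take
$g=0$ and $\xi_t=\zeta_t=\ind_{t<\tau}$. Mokobodzki's condition holds with
$H_t=\ind_{t<\tau\wedge T}$ and $H'=0$. The solution is $Y=\xi$, $Z=U=K=0$ and
$A_t=\ind_{t\ge\tau}$. Let $\xi^n_j=\zeta^n_j$ be the indicator of
$\{\max_{i\le j}W^n_{t_i}<1\}$. Assumption \ref{hyp:obst} holds, because the first
passage time is continuous at almost every Brownian path and $P(\tau=T)=0$.

Here $w^p=0$ and $\Xi^p=0$, so \eqref{eq:strong} gives $Z^p=-z^p$. The martingale
$m^p$ depends on $W$ only and is therefore continuous. Hence $R^p$ jumps from $1$
to $0$ at $\tau$ on $\{\tau\le T\}$, and It\^o's formula applied to \eqref{eq:R}
yields
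\[
\|Z^p\|^2=P(\tau\le T)-|R^p_0|^2-2p\|R^p\|^2.
\]
On $\{t\ge\tau\}$ we have $R^p_t=0$. On $\{t<\tau\}$ we have
$0\le R^p_t\le\E_t[e^{-p(\tau-t)}]=e^{-\sqrt{2p}\,(1-W_t)}$, and so
$|R^p_t|^2\le\E_t[e^{-4p(\tau-t)}]$. It follows that
\[
2p\|R^p\|^2\le2p\,\E\int_0^{\tau\wedge T}e^{-4p(\tau-t)}dt
\le\frac12\E\big[e^{-4p(\tau-T)^+}\big]\longrightarrow\frac12P(\tau\le T).
\]
Since $R^p_0\to0$, we obtain
\[
\liminf_{p\to\infty}\|Z^p-Z\|^2\ge\tfrac12P(\tau\le T)>0.
\]
The variable $\alpha^p_T-\alpha_T=Y^p_0-Y_0+\int_0^TZ^p_sdW_s$ has variance
$\|Z^p\|^2$, so it does not tend to $0$ in $L^2$. By Proposition \ref{prop:n}, both
conclusions carry over to the scheme.

\appendix

\section{Classical results on BSDEs with jumps}

We work in the framework of Section \ref{sect:general}.

\begin{theorem}[{Tang and Li \cite[Section 2]{TL94}}]\label{thm:TL}\hfill
\begin{enumerate}
\item Every square integrable $\F$-martingale $m$ with $m_0=0$ can be written as
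\[
m_t=\int_0^tz_sdW_s+\int_0^t\!\!\int_{\R^*}u_s(e)\tilde N(ds,de),\qquad
(z,u)\in\HH^2\times\HH^2_\nu.
\]
\item Let $f(t,y,z,u)$ be predictable and uniformly Lipschitz in $(y,z,u)$, with
$f(\cdot,0,0,0)\in\HH^2$. For every square integrable $\mF_T$-measurable terminal
value, the BSDE with driver $f$ has a unique solution in
$\mS^2\times\HH^2\times\HH^2_\nu$.
\end{enumerate}
\end{theorem}

In applying It\^o's formula, we used three standard properties of a martingale $m$
as above (see \cite{JS03}).
\begin{itemize}
\item The process $[m]_t-\int_0^t(|z_s|^2+\|u_s\|_\nu^2)ds$ is a martingale.
\item Almost surely, $m$ does not jump at a given predictable time. Hence
$[m,\alpha]=0$ for every predictable RCLL process $\alpha$ of finite variation.
\item If $X\in\mS^2$, then $\int_0^\cdot X_{s^-}dm_s$ is a martingale, by the
Burkholder--Davis--Gundy inequality.
\end{itemize}

\end{document}
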